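\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ovG}{\overline{G}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\ovZ}{\overline{\mathcal{Z}}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\ovH}{\overline{\mathcal{H}}}
\newcommand{\va}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A diagram basis and the centralizer construction]
{A diagram basis and the centralizer construction for wreath products}
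\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wan's theorem that the limit centralizer
algebra $\ovZ_m$ of the wreath products $G_n$ is the tensor product of
$\ovZ_0$ and a semigroup version of the wreath Hecke algebra. The proof
rests on one basis of the ambient semigroup algebras, from which all the
centralizers and their limits can be read off. It is valid over any
commutative ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a finite group and let $G_n=G^n\rtimes S_n$. Let $\F$ be a
field of any characteristic or, more generally, a nonzero commutative
ring. Olshanski \cite{O} observed that the degenerate affine Hecke
algebra of rank $m$ maps to the centralizer of $S_{n-m}$ in the group
algebra of $S_n$. Molev and Olshanski \cite{MO} explained this by a
passage to the limit in $n$, which becomes possible once permutations
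are replaced by partial bijections.

Wan \cite{Wan} carried their construction over to wreath products. She
enlarges $G_n$ to a semigroup $\ovG_n$, takes the centralizer
$\ovZ_{m,n}$ of a copy of $\ovG_{n-m}$ in $\F\ovG_n$, and forms the
filtered projective limit $\ovZ_m$. Her main theorem
\cite[Theorem~4.13]{Wan} is an algebra isomorphism
\begin{equation}\label{eq:main}
\ovZ_m\cong\ovZ_0\otimes\ovH_m(G),
\end{equation}
together with a presentation of the second factor by generators and
relations. The wreath Hecke algebra $\mH_m(G)$ of \cite{WW} is a
quotient of $\ovH_m(G)$. Devyatkova and Olshanski \cite{DO} use Wan's
results to describe the virtual group algebra of an infinite wreath
product.

The purpose of this paper is to give a short and self-contained proof of
\eqref{eq:main}, the presentation included.

\subsection{}
Most of the proof in \cite{Wan}, which is modelled on \cite{MO}, goes
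into finding a basis of $\ovZ_{m,n}$ by induction on $n$. The kernel of
$\ovZ_{m,n}\to\ovZ_{m,n-1}$ is described through an auxiliary space of
invariants. It is then shown to contain no nonzero element of small
degree, by a second induction on the rank of matrices. This is done for
$m=0$ in \cite[3.10--3.13]{Wan}, and again for $m>0$ in
\cite[4.7--4.10]{Wan}, where the nonvanishing of an alternating sum is
also needed.

We replace this whole argument by a change of basis in $\F\ovG_n$,
made before any centralizer is taken. To a finite diagram $d$ of
$G$-labelled arrows we attach an element $[d]$ that depends on neither
$m$ nor $n$. A single identity, \eqref{eq:span}, shows that these
elements form a basis. In this basis,
\begin{itemize}
\item conjugation by $G_n$ permutes the basis vectors;
\item the commutators with the remaining generators of $\ovG_n$ are diagonal;
\item the projection $\F\ovG_n\to\F\ovG_{n-1}$ is a coordinate projection;
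\item the terms of the filtration are coordinate subspaces.
\end{itemize}
Thus orbit sums form bases of all the algebras $\ovZ_{m,n}$ and $\ovZ_m$
at once. Up to lower terms, a Jucys--Murphy element acts on orbit sums
by subdividing one arrow, and \eqref{eq:main} follows. We need neither
the list of conjugacy classes of $G_n$ nor the ring structure of $\ovZ_0$.

Several ingredients come from earlier work. The basis $[d]$ is a
modification of the M\"obius basis of Solomon \cite{So} and Steinberg
\cite[Theorem~4.2]{St}, designed to be independent of $n$. Recording a
support so that projections become coordinate projections is the idea
behind the partial permutations of Ivanov and Kerov \cite{IK}; see
\cite{T} for wreath products and \cite{N} for conjugation by subgroups.
When $d$ is a union of cycles, $[d]$ already occurs as a summand of the
central elements in \cite{MO,Wan}. The point here is that these summands
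extend to a basis of the whole algebra with the four properties above.
From \cite{MO,Wan} we keep the parametrization of orbits, the treatment
of the defining relations, and the plan of comparing leading terms.
Creedon \cite{C} also compares leading terms to prove a related theorem
for symmetric groups. Inserting a point into a cycle by a transposition
is the classical mechanism of Jucys \cite{J}. Everything that we use is
proved below.

\subsection{}
Section~\ref{sec:cc} recalls the centralizer construction and introduces
the diagram basis. In Section~\ref{sec:structure} we prove
\eqref{eq:main} as Theorem~\ref{thm:main}. In Section~\ref{sec:finite}
we recover the connection between $\mH_m(G)$ and the centralizers in
$\F G_n$. Numbered references to \cite{Wan} are to its arXiv version.

\section{The centralizer construction and the diagram basis}\label{sec:cc}

\subsection{The semigroups $\ovG_I$}
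Put $\N=\{1,2,\dots\}$, $\N_n=\{1,\dots,n\}$ and
$\mathbb Z_+=\{0,1,\dots\}$. By a \emph{matrix} we mean an
$\N\times\N$ matrix over $G\cup\{0\}$ in which no row or column has two
nonzero entries. Matrices are multiplied in the usual way. We picture an
entry $\ga_{ij}=g\in G$ as a labelled arrow $j\xrightarrow{g}i$.

For a finite set $I\subset\N$, let $\ovG_I$ be the semigroup of matrices
that agree with the identity matrix outside $I\times I$, and let $G_I$ be
its group of units. For $I=\N_n$ we write $\ovG_n$ and $G_n$, and for
$I=\N_n\setminus\N_m$ we write $\ovG'_{n-m}$ and $G'_{n-m}$. If
$\be\in G_n$ has an arrow $j\to i$, we put $\be(j)=i$.

Let $s_k$ be the transposition $(k,k+1)$. Let $h^{(i)}$, for $h\in G$,
and $\va_i$ be obtained from the identity matrix by changing the $i$th
diagonal entry to $h$ and to $0$ respectively. In the semigroup algebra
set
\[
e_i=1-\va_i,\qquad \va_Q=\prod_{i\in Q}\va_i,\qquad e_Q=\prod_{i\in Q}e_i.
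\]
These are commuting idempotents. Every element of $\ovG_I$ is of the
form $\be\va_Q$ with $\be\in G_I$ and $Q\subseteq I$. If $\ga\in\ovG_I$
has an arrow $j\to i$, then both $\ga\va_j$ and $\va_i\ga$ are obtained
by deleting it. Hence
\begin{equation}\label{eq:slide}
\ga e_j=e_i\ga\qquad\text{whenever }\ga_{ij}\ne0.
\end{equation}

\subsection{The algebras $\ovZ_m$}
For $\ga\in\ovG_n$, let $\deg_m\ga$ be the number of $i>m$ with
$\ga_{ii}\neq1$. For $x\in\F\ovG_n$, let $\deg_m x$ be the largest
$m$-degree of a matrix occurring in $x$, with $\deg_m0=-\infty$. In
other words,
\begin{equation}\label{eq:filt}
\{x\in\F\ovG_n\mid \deg_m x\le N\}
=\sum_{I\subseteq\N_n,\ |I\setminus\N_m|\le N}\F\ovG_I .
\end{equation}
In particular $\deg_m(xy)\le\deg_m x+\deg_m y$.

Let $\ovZ_{m,n}$ be the centralizer of $\ovG'_{n-m}$ in $\F\ovG_n$. Let
$\theta_n:\F\ovG_n\to\F\ovG_{n-1}$ be the linear map that sends a matrix
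to the element of $\ovG_{n-1}$ with the same $\N_{n-1}\times\N_{n-1}$
block. We have $\va_nx\va_n=\theta_n(x)\va_n$, and $y\mapsto y\va_n$ is
injective and multiplicative on $\F\ovG_{n-1}$. So $\theta_n$ is
multiplicative on the centralizer of $\va_n$. As it fixes
$\F\ovG_{n-1}$, it restricts to a homomorphism
$\ovZ_{m,n}\to\ovZ_{m,n-1}$ for $n>m$.

\begin{defn}[\cite{MO,Wan}]
The algebra $\ovZ_m$ consists of the sequences $x=(x_n)_{n\ge m}$ such
that $x_n\in\ovZ_{m,n}$, $\theta_n(x_n)=x_{n-1}$ for $n>m$, and
$\deg_0x_n$ is bounded. The operations are termwise.
\end{defn}

Since $\deg_m\le\deg_0\le\deg_m+m$, the last condition is equivalent to
$\deg_mx:=\sup_n\deg_mx_n<\infty$. The algebra $\ovZ_m$ contains
$\F\ovG_m$ as the constant sequences. It contains $\ovZ_0$ as a central
subalgebra, by omitting the terms with $n<m$.

\subsection{The diagram basis}
A \emph{diagram} is a matrix $d$ with finitely many arrows. Let $\dom d$
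be the set of starting points of its arrows and $\im d$ the set of their
end points, and put $\supp d=\dom d\cup\im d$. Loops labelled $1$ count
as arrows, and $1_Q$ denotes the diagram formed by such loops at the
points of $Q$. We write $d\sqcup d'$ for the union of two diagrams with
disjoint supports.

\begin{defn}
Let $\widetilde d\in\ovG_{\supp d}$ be obtained from $d$ by adding a
loop labelled $1$ at every point outside $\supp d$. Set
\begin{equation}\label{eq:def}
[d]=\widetilde d\,e_{\dom d}=e_{\im d}\,\widetilde d\ \in\ \F\ovG_{\supp d}.
\end{equation}
\end{defn}

The two expressions agree by \eqref{eq:slide}. Clearly $[\emptyset]=1$,
$[1_Q]=e_Q$ and $[d\sqcup d']=[d][d']$.

\begin{example}
For $G=\{1\}$, the seven diagrams supported in $\{1,2\}$ give
\[
1,\quad e_1,\quad e_2,\quad e_1e_2,\quad s_1e_1e_2,\quad
s_1\va_2e_1,\quad s_1\va_1e_2 .
\]
The last two come from the single arrows $1\to2$ and $2\to1$.
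\end{example}

\begin{lem}\label{lem:basis}
For every finite set $I\subset\N$, the elements $[d]$ with
$\supp d\subseteq I$ form a basis of $\F\ovG_I$.
\end{lem}

\begin{proof}
Given $\ga\in\ovG_I$, let $d$ consist of the arrows of $\ga$ inside $I$.
This is a bijection from $\ovG_I$ to the set of diagrams supported in
$I$, and $\ga=\widetilde d\,\va_{I\setminus\supp d}$. Therefore
\begin{equation}\label{eq:span}
\ga\,e_{\dom d}=[d]\prod_{i\in I\setminus\supp d}(1-e_i)
=\sum_{Q\subseteq I\setminus\supp d}(-1)^{|Q|}\,[d\sqcup1_Q].
\end{equation}
The left side is $\ga$ plus a combination of elements of $\ovG_I$ with
fewer arrows inside $I$. By induction on this number, the $[d]$ span
$\F\ovG_I$. Finally, a spanning family of size $r$ in a free module of
rank $r$ over a commutative ring is a basis.
\end{proof}

\begin{lem}\label{lem:rules}
Let $d$ range over the diagrams supported in $\N_n$, and let $i\in\N_n$.
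\begin{enumerate}
\item We have $\be[d]\be^{-1}=[\be d\be^{-1}]$ for $\be\in G_n$.
\item The commutator $\va_i[d]-[d]\va_i$ is $\pm[d]$ if $i$ lies in
exactly one of $\dom d$ and $\im d$, and is $0$ otherwise.
\item We have $\theta_n[d]=0$ if $n\in\supp d$, and $\theta_n[d]=[d]$
otherwise.
\item The $[d]$ with $|\supp d\setminus\N_m|\le N$ form a basis of the
space \eqref{eq:filt}.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:def}, since
$\be e_j\be^{-1}=e_{\be(j)}$ and conjugation takes loops labelled $1$ to
loops labelled $1$.

If $i\notin\supp d$, then $\va_i$ commutes with $\F\ovG_{\supp d}$. If
$i\in\supp d$, then
\begin{equation}\label{eq:eps}
[d]\va_i=\begin{cases}0,&i\in\dom d,\\ [d],&i\notin\dom d,\end{cases}
\qquad\qquad
\va_i[d]=\begin{cases}0,&i\in\im d,\\ [d],&i\notin\im d.\end{cases}
\end{equation}
The upper cases hold because $e_i\va_i=0$, and the lower ones because
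the $i$th column, respectively row, of $\widetilde d$ is zero. This
proves (2). It also shows that $\va_n[d]\va_n=0$ when $n\in\supp d$,
which gives (3), as $\theta_n$ fixes $\F\ovG_{n-1}$. For (4), apply
Lemma~\ref{lem:basis} to each summand in \eqref{eq:filt}.
\end{proof}

\section{The structure of the algebras $\ovZ_m$, $m\ge0$}\label{sec:structure}

\subsection{A basis of $\ovZ_m$}
Call a diagram $d$ \emph{$m$-closed} if
$\dom d\setminus\N_m=\im d\setminus\N_m$. An \emph{$m$-class} is an
orbit $O$ of $m$-closed diagrams under conjugation by the group
$\bigcup_nG'_{n-m}$. Its \emph{size} is
$\|O\|=|\supp d\setminus\N_m|$, for any $d\in O$. Put
\[
\Delta^O_n=\sum_{d\in O,\ \supp d\subseteq\N_n}[d],
\qquad \Delta^O=(\Delta^O_n)_{n\ge m}.
\]
The sum is nonempty exactly when $\|O\|\le n-m$. In that case it runs
over a single $G'_{n-m}$-orbit. Indeed, $\be d\be^{-1}$ depends only on
the arrows of $\be$ that start in $\supp d$. If $d$ and $\be d\be^{-1}$
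are both supported in $\N_n$, these arrows can be completed to an
element of $G'_{n-m}$.

\begin{prop}\label{prop:orbit}
The $\Delta^O_n$ with $\|O\|\le n-m$ form a basis of $\ovZ_{m,n}$, and
all the $\Delta^O$ form a basis of $\ovZ_m$. In both algebras, the basis
elements with $\|O\|\le N$ span the space of elements of $m$-degree at
most $N$.
\end{prop}

\begin{proof}
We use the four parts of Lemma~\ref{lem:rules}. By (2), an element
$\sum c_d[d]$ of $\F\ovG_n$ commutes with $\va_{m+1},\dots,\va_n$ if and
only if it involves only $m$-closed diagrams. By (1), it commutes with
$G'_{n-m}$ if and only if $c_d$ is constant on orbits. This gives the
basis of $\ovZ_{m,n}$. By (3), the sequences compatible with the maps
$\theta_n$ are those of the form $x_n=\sum_Oc_O\Delta_n^O$ with $c_O$
independent of $n$. By (4), $\deg_mx_n$ is the largest $\|O\|\le n-m$
with $c_O\neq0$. There are finitely many classes of each size, so the
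degrees are bounded if and only if almost all $c_O$ vanish.
\end{proof}

In particular $\ovZ_0$ has a basis $\Delta^\rho$ indexed by the
$0$-classes $\rho$. We now describe $m$-classes in terms of $0$-classes,
as in \cite[Proposition~4.2]{Wan}. Call a pair $(\si,a)$
\emph{admissible} if $\si$ is a diagram supported in $\N_m$ and
$a\in\mathbb Z_+^m$ satisfies $a_k=0$ for $k\notin\dom\si$. Write
$|a|=a_1+\dots+a_m$.

Let $d$ be $m$-closed, and follow its arrows from a point
$k\in\dom d\cap\N_m$. The walk cannot stop at a point greater than $m$.
Nor can it visit such a point twice before returning to $\N_m$, because
no two arrows have the same end. So we obtain a \emph{strand}
\begin{equation}\label{eq:strand}
k\xrightarrow{g_0}i_1\xrightarrow{g_1}\cdots
\xrightarrow{g_{p-1}}i_p\xrightarrow{g_p}l,
\qquad p\ge0,\quad i_1,\dots,i_p>m,\quad l\le m .
\end{equation}
Tracing arrows backwards, we see that different strands have different
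ends and no common inner point. Put $a_k=p$ and $\si_{lk}=g_p\cdots g_0$
for each strand, and let all other entries of $a$ and $\si$ be zero.
Then $(\si,a)$ is admissible. Since
$|\dom d\cap\N_m|=|\im d\cap\N_m|$, every arrow ending in $\N_m$ lies
on a strand. The arrows not on strands thus form a $0$-closed diagram
$c$, whose support avoids $\N_m$ and the strands. Let $\rho$ be the
$0$-class of $c$. We call $(\si,a,\rho)$ the \emph{type} of $d$.

\begin{lem}\label{lem:type}
The type defines a bijection from the $m$-classes to the triples
$(\si,a,\rho)$ with $(\si,a)$ admissible and $\rho$ a $0$-class. The
class of type $(\si,a,\rho)$ has size $|a|+\|\rho\|$.
\end{lem}

\begin{proof}
Conjugation by a permutation fixing $1,\dots,m$ renames the other
points. Conjugation by $h^{(i)}$, $i>m$, multiplies the label entering
$i$ by $h$ on the left and the label leaving $i$ by $h^{-1}$ on the
right. Neither operation changes the type.

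Conversely, the second operation, applied at $i_1,\dots,i_p$ in turn,
changes the labels in \eqref{eq:strand} to $1,\dots,1,\si_{lk}$. Let two
diagrams of the same type be normalized in this way. Choose
$\be\in\bigcup_nG'_{n-m}$ that matches the inner points of their strands
by arrows labelled $1$, and whose arrows from $\supp c$ conjugate the
part $c$ of the first diagram to that of the second. Then $\be$
conjugates the first diagram to the second.

Every triple occurs: subdivide the arrows of $\si$ as prescribed by $a$,
and add a member of $\rho$ on unused points greater than $m$. The
formula for the size is clear.
\end{proof}

We write $\Delta^{\si,a,\rho}$ for the basis element of $\ovZ_m$ given by
the class of type $(\si,a,\rho)$.

\subsection{The algebra $\ovH_m(G)$}
For $k\ne l$ put $t_{kl}=\sum_{h\in G}h^{(k)}(h^{-1})^{(l)}$.

\begin{defn}\label{def:H}
The algebra $\ovH_m(G)$ has generators $g\in G^m$, $s_1,\dots,s_{m-1}$,
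$\va_1,\dots,\va_m$ and $u_1,\dots,u_m$. The generators $g$ and $s_k$
satisfy the relations of the group $G_m$, and the other relations are
\begin{gather}
\va_k^2=\va_k,\quad \va_k\va_l=\va_l\va_k,\quad g\va_k=\va_kg,\quad
s_k\va_k=\va_{k+1}s_k,\quad s_k\va_j=\va_js_k,\label{R1}\\
h^{(k)}\va_k=\va_k,\qquad s_k\va_k\va_{k+1}=\va_k\va_{k+1},\label{R2}\\
u_ku_l=u_lu_k,\qquad gu_k=u_kg,\qquad \va_lu_k=u_k\va_l,\qquad
\va_ku_k=0,\label{R3}\\
s_ku_k=u_{k+1}s_k+t_{k,k+1}e_ke_{k+1},\qquad s_ku_j=u_js_k.\label{R4}
\end{gather}
Here $h\in G$, $j\neq k,k+1$, and $e_k=1-\va_k$.
\end{defn}

Let $r^h_{kl}\in G_{\{k,l\}}$ be the element with arrows
$k\xrightarrow{h}l\xrightarrow{h^{-1}}k$. Following \cite{MO,Wan},
define
\[
\tau_{kl}=t_{kl}\,(k,l)\,e_ke_l=\sum_{h\in G}r^h_{kl}e_ke_l,
\qquad u_{k|n}=\sum_{i=k+1}^n\tau_{ki}\qquad(1\le k\le m\le n).
\]

\begin{lem}\label{lem:iota}
There is a homomorphism $\iota:\ovH_m(G)\to\ovZ_m$ that sends $u_k$ to
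$(u_{k|n})_{n\ge m}$ and sends $g$, $s_k$, $\va_k$ to the constant
sequences of the same names.
\end{lem}

\begin{proof}
The relations \eqref{R1} and \eqref{R2} hold for matrices. The element
$\tau_{kl}=\tau_{lk}$ is the sum of the $[d]$ over the $2$-cycles $d$ on
$\{k,l\}$ with mutually inverse labels. By Lemma~\ref{lem:rules} it
commutes with every $\va_i$, and
$\be\tau_{kl}\be^{-1}=\tau_{\be(k)\be(l)}$ for $\be\in G_n$. Also
$\va_k\tau_{kl}=0$. So $u_{k|n}$ is annihilated by $\va_k$ and commutes
with $G^n$, with every $\va_i$, and with $s_j$ for $j\ne k-1,k$. In
particular it commutes with $\ovG'_{n-k}$. Hence it lies in
$\ovZ_{m,n}$ and commutes with $u_{l|n}$ for $l>k$. The first relation
in \eqref{R4} follows from
$s_ku_{k|n}s_k=u_{k+1|n}+\tau_{k,k+1}$. Finally,
$\theta_n(u_{k|n})=u_{k|n-1}$ for $n>m$ and $\deg_mu_{k|n}\le1$, by
Lemma~\ref{lem:rules}(3) and (4).
\end{proof}

We write $u_k$ also for $\iota(u_k)$, and put
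$u^a=u_1^{a_1}\cdots u_m^{a_m}$.

\begin{lem}\label{lem:spanH}
The subalgebra $B\subseteq\ovH_m(G)$ generated by the $g$, $s_k$ and
$\va_k$ is identified with $\F\ovG_m$ by $\iota$. The elements
$[\si]u^a$ with $(\si,a)$ admissible span $\ovH_m(G)$.
\end{lem}

\begin{proof}
By \eqref{R1}, $B$ is spanned by the products $\be\va_Q$ with
$\be\in G_m$ and $Q\subseteq\N_m$. In $B$ we have $\be\va_Q=\va_Q$ for
$\be\in G_Q$. This follows from \eqref{R2} when $Q=\{1,\dots,q\}$, and
by conjugation in general. If $\be\va_Q$ and $\be'\va_{Q'}$ are equal as
matrices, then $Q=Q'$ and $\be^{-1}\be'\in G_Q$, so they are equal in
$B$. This proves the first claim.

By \eqref{R3}, \eqref{R4} and $s_k^2=1$, the space $B+\sum_lBu_l$ is
stable under right multiplication by $B$. Hence $\sum_aBu^a$ is a left
ideal containing $1$, and by Lemma~\ref{lem:basis} the $[\si]u^a$ with
arbitrary $a$ span $\ovH_m(G)$. Suppose that $a_k>0$ and
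$k\notin\dom\si$. Then $[\si]u^a=[\si]e_ku^a$ by \eqref{R3}. Here
$[\si]e_k$ is $0$ if $k\in\supp\si$, by \eqref{eq:eps}, and is
$[\si\sqcup1_{\{k\}}]$ otherwise. Repeating this, we reach zero or an
admissible pair.
\end{proof}

\subsection{The tensor product decomposition}
Let $\delta_k\in\mathbb Z_+^m$ be the $k$th unit vector.

\begin{lem}\label{lem:lead}
Let $(\si,a)$ be admissible, let $\rho$ be a $0$-class, and let
$n\geq m$.
\begin{enumerate}
\item The difference $\Delta_n^\rho[\si]-\Delta_n^{\si,0,\rho}$ has
$m$-degree less than $\|\rho\|$.
\item For $k\in\dom\si$, the difference
$\Delta_n^{\si,a,\rho}u_{k|n}-\Delta_n^{\si,a+\delta_k,\rho}$ has
$m$-degree at most $|a|+\|\rho\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The product is the sum of the terms $[c][\si]$ with $c\in\rho$
supported in $\N_n$. If $\supp c$ meets $\N_m$, the term has $m$-degree
less than $\|\rho\|$. The other terms are the $[c\sqcup\si]$, and their
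sum is $\Delta_n^{\si,0,\rho}$.

(2) The product is the sum of the terms $[d]\,r^h_{ki}e_ke_i$, where $d$
has type $(\si,a,\rho)$ and is supported in $\N_n$, $k<i\le n$, and
$h\in G$. If $i\in\N_m\cup\supp d$, the term lies in
$\F\ovG_{\N_m\cup\supp d}$, so its $m$-degree is at most
$|a|+\|\rho\|$. Otherwise \eqref{eq:slide} gives
\[
[d]\,r^h_{ki}e_ke_i=\widetilde d\,r^h_{ki}\,e_{\dom d\cup\{i\}}=[d'],
\]
where $d'$ is obtained from $d$ by replacing
\[
k\xrightarrow{\ g\ }j\qquad\text{with}\qquad
k\xrightarrow{\ h\ }i\xrightarrow{\,gh^{-1}}j .
\]
The diagram $d'$ has type $(\si,a+\delta_k,\rho)$. Each diagram of this
type supported in $\N_n$ arises exactly once. Indeed, $i$ and $h$ must be
the end and the label of its arrow leaving $k$, and $d$ is recovered by
composing the two arrows at $i$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.13]{Wan}}]\label{thm:main}
For every $m\ge0$, the map
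\[
\ovZ_0\otimes\ovH_m(G)\longrightarrow\ovZ_m,\qquad
z\otimes x\longmapsto z\,\iota(x),
\]
is an isomorphism of algebras. Moreover $\iota$ is injective. Thus
Definition~\ref{def:H} is a presentation of the subalgebra of $\ovZ_m$
generated by $\F\ovG_m$ and $u_1,\dots,u_m$, and the $[\si]u^a$ with
$(\si,a)$ admissible form a basis of this subalgebra.
\end{thm}

\begin{proof}
The map is a homomorphism because $\ovZ_0$ is central in $\ovZ_m$. Let
$(\si,a)$ be admissible. Since $\deg_mu_k\le1$, Lemma~\ref{lem:lead} and
induction on $|a|$ give
\[
\Delta^\rho[\si]u^a=\Delta^{\si,a,\rho}+y,\qquad
y\in\ovZ_m,\quad \deg_my<|a|+\|\rho\|.
\]
By Proposition~\ref{prop:orbit} and Lemma~\ref{lem:type}, the
$\Delta^{\si,a,\rho}$ form a basis of $\ovZ_m$, and $y$ involves only
classes of smaller size. So the $\Delta^\rho[\si]u^a$ form a basis too.
They are the images of the tensors $\Delta^\rho\otimes[\si]u^a$, which
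span $\ovZ_0\otimes\ovH_m(G)$ by Proposition~\ref{prop:orbit} and
Lemma~\ref{lem:spanH}. A linear map that takes a spanning family to a
basis is bijective. The case $\rho=\{\emptyset\}$, in which
$\Delta^\rho=1$, gives the remaining claims.
\end{proof}

\begin{rem}
Three points should be noted when comparing with the arXiv text of
\cite{Wan}.
\begin{enumerate}
\item The relation printed as $gu_k=u_k$ in \cite[Lemma~4.12]{Wan} should
read $gu_k=u_kg$, and the $u_k$ belong in the list of generators in
\cite[Theorem~4.13]{Wan}. With these misprints corrected, the
presentation there is Definition~\ref{def:H}.
\item The monomial $\ga u^a$, $\ga\in\ovG_m$, is zero if $a_k>0$ for some
zero column $k$ of $\ga$. Such monomials must be left out of the basis
given there. The others do form a basis of $\ovH_m(G)$: for each $a$
they span $Bu^a$, and they are as many as the admissible pairs
$(\si,a)$.
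\item The class sums in \cite{Wan} carry integer multiplicities, which
can vanish in $\F$; see \cite[Examples~3.1 and 3.6]{Wan}. Our orbit sums
count each diagram once, so the characteristic plays no role.
\end{enumerate}
\end{rem}

\section{The finite centralizers and wreath Hecke algebras}\label{sec:finite}

Fix $n\ge m$, and let $\mZ_{m,n}$ be the centralizer of $G'_{n-m}$ in
$\F G_n$. The wreath Hecke algebra $\mH_m(G)$ of \cite{WW}, in the
conventions of \cite{Wan}, is generated by the group $G_m$ and commuting
elements $x_1,\dots,x_m$, subject to
\[
gx_k=x_kg,\qquad s_kx_k=x_{k+1}s_k+t_{k,k+1},\qquad s_kx_j=x_js_k
\]
for $g\in G^m$ and $j\neq k,k+1$. By Definition~\ref{def:H}, it is the
quotient of $\ovH_m(G)$ by the ideal generated by the $\va_k$, with
$u_k\mapsto x_k$. Let $\overline\Phi$ be the quotient map, and let
$\overline\Psi:\ovH_m(G)\to\ovZ_{m,n}$ be the $n$th component of
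$\iota$.

The noninvertible matrices span an ideal of $\F\ovG_n$. Sending them to
zero defines a homomorphism $\Phi:\F\ovG_n\to\F G_n$ that fixes $G_n$,
and so maps $\ovZ_{m,n}$ into $\mZ_{m,n}$. It takes $u_{k|n}$ to the
Jucys--Murphy element $\xi_k=\sum_{i=k+1}^nt_{ki}\,(k,i)$ of \cite{P,W}.
Since $\Phi\overline\Psi$ annihilates the $\va_k$, there is a
homomorphism $\Psi$, fixing $G_m$ and sending $x_k$ to $\xi_k$, that
makes the following square commute:
\[
\begin{CD}
\ovH_m(G) @>{\overline\Psi}>> \ovZ_{m,n}\\
@V{\overline\Phi}VV @VV{\Phi}V\\
\mH_m(G) @>{\Psi}>> \mZ_{m,n}
\end{CD}
\]

\begin{prop}[{\cite[Lemma~5.1 and Proposition~5.3]{Wan}}]
The image of $\overline\Psi$ and the center of $\F\ovG'_{n-m}$ generate
$\ovZ_{m,n}$. The map $\Phi:\ovZ_{m,n}\to\mZ_{m,n}$ is onto, and the
image of $\Psi$ and the center of $\F G'_{n-m}$ generate $\mZ_{m,n}$.
\end{prop}

\begin{proof}
Let $A$ be the subalgebra generated by the image of $\overline\Psi$ and
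the center of $\F\ovG'_{n-m}$. This center contains
$\Delta_n^{\emptyset,0,\rho}$, so $A$ contains
$\Delta_n^{\emptyset,0,\rho}[\si]=\Delta_n^{\si,0,\rho}$. By
Lemma~\ref{lem:lead}(2), Proposition~\ref{prop:orbit} and induction on
$|a|+\|\rho\|$, it contains every $\Delta_n^{\si,a,\rho}$. Hence
$A=\ovZ_{m,n}$.

The idempotent $e_{\N_n}$ commutes with $G_n$ and is annihilated by
$\va_1,\dots,\va_n$. So for $z\in\mZ_{m,n}$ we have
$ze_{\N_n}\in\ovZ_{m,n}$ and $\Phi(ze_{\N_n})=z$. Thus $\Phi$ is onto.
It maps the center of $\F\ovG'_{n-m}$ into the center of $\F G'_{n-m}$,
and the last claim follows from the first.
\end{proof}

\end{document}
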